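\documentclass[a4paper,twoside]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Dp}{D^p}
\newcommand{\Cp}{C_p}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\bdhat}{\widehat{\partial}}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

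\title{Minimizing sequences and Perron solutions for $p$-harmonic functions
on unbounded sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We give a short direct proof of the resolutivity and invariance theorems of
Bj\"orn--Bj\"orn--Li for $p$-harmonic Perron solutions on unbounded open sets.
It uses neither sphericalization nor the corresponding theorems for bounded
sets. Instead, the upper and lower Perron solutions are enclosed between two
energy minimizing sequences, and uniform convexity closes the gap.
The proof works for all $1<p<\infty$ in every unbounded complete metric space
with a doubling measure supporting a $p$-Poincar\'e inequality.
}

\bigskip
\noindent{\small \emph{Key words and phrases}:
capacity, Dirichlet problem, metric space, minimizing sequence,
Perron solution, $p$-harmonic function, resolutive, unbounded set.}

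\section{Introduction}

The purpose of this paper is to give a short proof that continuous functions
and functions of finite $p$-energy are resolutive boundary data on unbounded
open sets, and that their Perron solutions do not change when the data are
altered on a set of capacity zero.
Here $1<p<\infty$, and the Dirichlet problem is posed for
\emph{$p$-harmonic functions}, the continuous local minimizers of the energy
\[
   \int g_u^p\,d\mu.
\]
In $\R^n$ the minimal $p$-weak upper gradient $g_u$ equals $|\nabla u|$,
and one obtains the solutions of
$\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$.

We work in an unbounded complete metric space $X$ with a doubling measure $\mu$
supporting a $p$-Poincar\'e inequality.
The boundary of an unbounded open set $\Om\subset X$ is understood to contain
the point $\infty$.
To every function $f$ on this boundary the Perron method assigns a lower
solution $\lP f$ and an upper solution $\uP f$, and $f$ is \emph{resolutive}
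if they are equal and real-valued.

For bounded sets in metric spaces, resolutivity and invariance go back to
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS2}.
Continuous data on unbounded sets in $\R^n$ were treated by
Kilpel\"ainen~\cite{Kilp} and Heinonen--Kilpel\"ainen--Martio~\cite{HKM}.
Hansevi~\cite{Hansevi} extended the method of \cite{BBS2} to unbounded
$p$-parabolic sets.
Bj\"orn--Bj\"orn--Li~\cite[Theorems~6.5 and~6.7]{BBL} obtained resolutivity and
invariance, for both continuous and finite-energy data, on unbounded sets that
need not be $p$-parabolic.
They assumed that $\mu$ is Ahlfors $Q$-regular and that $p$ lies in a range
depending on $Q$.
Their proof maps $X$ onto a bounded space by sphericalization, shows that the
new space supports a Poincar\'e inequality, and then applies the bounded cases
of \cite{BBS2} and \cite{Hansevi}.

Later, Bj\"orn--Bj\"orn~\cite[Theorem~1.4 and Proposition~11.7]{BBglobal} used
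Green functions to prove that continuous data are resolutive in our setting.
In $p$-hyperbolic spaces they obtained invariance for a class of bounded
perturbations.
Bj\"orn--Bj\"orn--Li~\cite{BBL2} allowed unbounded perturbations by extending
sphericalization to doubling spaces that are annularly connected for large
radii and satisfy a growth condition.

Our main result, Theorem~\ref{thm-main}, contains Theorems~6.5 and~6.7
of \cite{BBL}.
It requires no Ahlfors regularity, no annular connectedness and no restriction
on $p$.
As far as we know, it is new in this generality for unbounded perturbations and
finite-energy data in $p$-hyperbolic spaces.

The proof takes place in $X$ itself.
Consider the functions that agree with $f$ outside compact subsets of $\Om$,
and a sequence that minimizes the energy among them.
Raising its members slightly and then making them superharmonic costs almost no
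energy, and produces functions in the upper Perron class.
Hence $\uP f$ lies asymptotically below one minimizing sequence, and
symmetrically $\lP f$ lies asymptotically above another.
Uniform convexity of $L^p$ leaves no room between two such sequences, so
$\uP f\le\lP f$.
Thus we need not construct a Sobolev solution in $\Om$, and we avoid the
convergence theorems for obstacle problems on which \cite{BBS2} and
\cite{Hansevi}, and through them \cite{BBL} and \cite{BBL2}, rely.
No result on resolutivity or boundary regularity is quoted in the proof of
Theorem~\ref{thm-main}, even for bounded sets.

Several ingredients have well-known origins.
The majorant in Lemma~\ref{lem-major} is essentially the one from \cite{BBS2},
with an additional term at infinity as in \cite{Hansevi}.
Lemma~\ref{lem-sweep} is a version of Poincar\'e's balayage.
The competitor in Lemma~\ref{lem-gap} comes from the usual uniqueness proof
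for minimizers, see Cheeger~\cite[Section~7]{Cheeger} and
Kinnunen--Martio~\cite{KiMa}.
Fixing boundary values through compactly supported variations is classical for
the Royden compactification, whose resolutivity for quasilinear equations on
Euclidean domains was shown by Maeda--Ono~\cite{MaOno}.

Sections~\ref{sect-Newt} and~\ref{sect-Perron} contain the background.
The main theorem is proved in Sections~\ref{sect-min} and~\ref{sect-res}.
In Section~\ref{sect-reg} we deduce the uniqueness results and the Kellogg
property from \cite{BBL}.
We do not discuss barriers or the Mazurkiewicz boundary, which are also
studied there, nor the refined capacities used in \cite{BBL2} and
\cite{Hansevi}.

\section{Newtonian spaces and capacity}
\label{sect-Newt}

\emph{Throughout the paper, $1<p<\infty$ and $X=(X,d,\mu)$ is an unbounded
complete metric space with a complete Borel measure $\mu$ that is doubling and
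supports a $p$-Poincar\'e inequality.
We fix $a\in X$ and write $\|\cdot\|_p$ for the norm in $L^p(X)$.}

\medskip

Our general reference is Bj\"orn--Bj\"orn~\cite{BBbook}.
A Borel function $g\ge0$ is an \emph{upper gradient} of
$u:X\to\eR=[-\infty,\infty]$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every
nonconstant rectifiable curve $\gamma$ with endpoints $x$ and $y$.
The left-hand side is read as $\infty$ if $u(x)$ or $u(y)$ is infinite.
Allowing an exceptional curve family of zero $p$-modulus gives the
\emph{$p$-weak upper gradients}.
Let $\Dp(X)$ consist of the measurable, a.e.\ finite functions $u:X\to\eR$ with
an upper gradient in $L^p(X)$.
Each of them has an a.e.\ minimal $p$-weak upper gradient $g_u$.
The \emph{Newtonian space} is $\Np(X)=\Dp(X)\cap L^p(X)$, with
$\|u\|_{\Np(X)}^p=\|u\|_p^p+\|g_u\|_p^p$, and
\[
   \Cp(E)=\inf\{\|u\|_{\Np(X)}^p : u\in\Np(X),\ u\ge1 \text{ on } E\}
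\]
is the countably subadditive \emph{Sobolev capacity}.
We write \emph{q.e.} for ``outside a set of zero $\Cp$-capacity''.

With $u_B$ denoting the mean value of $u$ over $B$, the assumptions on $\mu$
say that there are $C,\lambda\ge1$ such that
\[
  0<\mu(2B)\le C\mu(B)<\infty
  \quad\text{and}\quad
  (|u-u_B|)_B\le Cr\,((g^p)_{\lambda B})^{1/p}
\]
for all balls $B$ of radius $r$ and all integrable $u$ with upper gradient $g$.
They imply that $X$ is proper, connected and locally connected.
We use the following standard facts.

\begin{itemize}
\item[(N1)]
Functions in $\Dp(X)$ are finite q.e.\ and may be altered on sets of capacity
zero without affecting $g_u$.
Modulo such changes, $\Dp(X)$ is a vector lattice and $\Np(X)$ is a Banach
space, in which convergent sequences have q.e.\ convergent subsequences.
We have $g_{u+v}\le g_u+g_v$ a.e., $g_u=g_v$ a.e.\ on $\{u=v\}$, and
$g_{\zeta u}\le|\zeta|g_u+|u|g_\zeta$ a.e.\ for Lipschitz $\zeta$.
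See \cite[Chapters~1 and~2]{BBbook}.
\item[(N2)]
If $u\in\Dp(X)$ and $B$ is a ball of radius $r$, then $u\in L^p(B)$ and
$\|u-u_B\|_{L^p(B)}\le Cr\|g_u\|_p$.
See \cite[Proposition~4.14 and Corollary~4.24]{BBbook}.
\item[(N3)]
Every $u\in\Dp(X)$ is \emph{quasicontinuous}: there are open sets $G$ of
arbitrarily small capacity such that $u|_{X\setm G}$ is continuous.
See \cite{BBS5} or \cite[Theorem~5.29]{BBbook}.
\end{itemize}

\begin{deff}
For a ball $B$, let $\cp(B)=\inf\|g_\eta\|_p^p$, taken over all compactly
supported $\eta\in\Np(X)$ with $\eta\ge1$ on $B$.
The space $X$ is \emph{$p$-parabolic} if $\cp(B)=0$ for all balls $B$, and
\emph{$p$-hyperbolic} otherwise.
\end{deff}

The next lemma is well known.
It is not needed for Theorem~\ref{thm-main}, but translates its hypotheses into
those of \cite{BBL}.
As usual, $\lesssim$ denotes inequality up to a multiplicative constant.

\begin{lem} \label{lem-Ahlfors}
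Assume that $\mu$ is Ahlfors $Q$-regular, i.e.\ that $\mu(B(x,r))$ is
comparable to $r^Q$.
Then $X$ is $p$-hyperbolic if and only if $p<Q$.
In that case, all compactly supported $\phi\in\Np(X)$ satisfy
\begin{equation} \label{eq-decay}
   |\phi_{B(a,r)}|\lesssim r^{1-Q/p}\|g_\phi\|_p, \quad r>0.
\end{equation}
\end{lem}

\begin{proof}
Let $p\ge Q$ and $R\ge2$.
The function $\eta(x)=\min\{1,(2-\log d(x,a)/{\log R})_+\}$ equals $1$ on
$B(a,R)$ and vanishes outside $B(a,R^2)$.
In between, $g_\eta(x)\le 1/(d(x,a)\log R)$ a.e.
Summing over dyadic annuli gives $\|g_\eta\|_p^p\lesssim(\log R)^{1-p}$, which
tends to $0$ as $R\to\infty$.

Let $p<Q$ and $B_k=B(a,2^kr)$.
By (N2), $|\phi_{B_k}-\phi_{B_{k+1}}|\lesssim(2^kr)^{1-Q/p}\|g_\phi\|_p$.
Since $\phi_{B_k}\to0$, summation over $k\ge0$ gives \eqref{eq-decay}, and thus
$\cp(B(a,r))>0$.
\end{proof}

\section{Superharmonic functions and Perron solutions}
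\label{sect-Perron}

Let $G\subset X$ be nonempty and open.
Its boundary in the one-point compactification $X\cup\{\infty\}$ is denoted by
$\bdhat G$.
Conditions concerning the point $\infty$ are void when $G$ is bounded.

A function $u\in\Np_{\rm loc}(G)$ is a \emph{(super)minimizer} if
$\int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu$ for all
(nonnegative) Lipschitz $\phi$ with compact support in $G$.
Continuous minimizers are called \emph{$p$-harmonic}.
A function $u:G\to(-\infty,\infty]$ is \emph{superharmonic} if it is not
identically $\infty$ in any component, $\min\{u,k\}$ is a superminimizer for
every integer $k$, and
\begin{equation} \label{eq-lsc}
   u(x)=\lim_{r\to0}\essinf_{B(x,r)}u \quad\text{for all } x\in G.
\end{equation}
Superharmonic functions are lower semicontinuous and finite a.e., and
$p$-harmonic functions are superharmonic.

\begin{deff}
For $f:\bdhat G\to\eR$, the \emph{upper class} $\UU_f(G)$ consists of the
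superharmonic functions $u$ in $G$ that are bounded from below and satisfy
\begin{equation} \label{eq-Perron}
   \liminf_{G\ni y\to x}u(y)\ge f(x)
\end{equation}
at every $x\in\bdhat G$.
The \emph{Perron solutions} are $\uP_Gf=\inf_{u\in\UU_f(G)}u$ and
$\lP_Gf=-\uP_G(-f)$.
If they agree and are real-valued, then $f$ is \emph{resolutive} and we write
$P_Gf$ for both.
When $G=\Om$ we omit it from the notation.
\end{deff}

These definitions are the same as in \cite{BBL}.
We need four basic facts about them.
For the first three, see Kinnunen--Martio~\cite{KiMa} or
\cite[Chapters~7--9]{BBbook}.

\begin{itemize}
\item[(S1)]
If $G$ is bounded and $v\in\Dp(X)$, then there is $\tilde v\in\Dp(X)$ that is
superharmonic in $G$ and satisfies $\tilde v=v$ outside $G$, $\tilde v\ge v$
a.e.\ and $\|g_{\tilde v}\|_p\le\|g_v\|_p$.
(In $G$, it is the regularized solution of the obstacle problem with $v$ as both
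obstacle and boundary values.)
\item[(S2)]
An a.e.\ finite limit of an increasing sequence of superharmonic functions is
superharmonic.
\item[(S3)]
(Comparison principle) If $u$ and $w$ are superharmonic and bounded from below
in $G$, and $\liminf_{y\to x}u(y)+\liminf_{y\to x}w(y)\ge0$ for all
$x\in\bdhat G$, then $u+w\ge0$ in $G$.
In particular, $\lP_Gf\le\uP_Gf$ for every $f$.
\item[(S4)]
In each component of $G$, $\uP_Gf$ is $p$-harmonic or identically $\pm\infty$.
\end{itemize}

The usual statement of (S3) is for bounded $G$, see
\cite[Theorem~9.39]{BBbook}.
For unbounded $G$ and $\eps>0$, the condition at $\infty$ gives $u+w>-\eps$ in
$G\setm B(a,R)$ for large $R$, and one applies the bounded case to $u+\eps$ and
$w$ in $G\cap B(a,2R)$.
Fact (S4) is \cite[Theorem~4.1]{BBS2}, or \cite[Theorem~10.10]{BBbook}.
Its proof is an interior argument and is valid also for unbounded $G$, see
\cite[Section~4]{BBLiou}.

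\section{Minimizing sequences}
\label{sect-min}

\emph{In the rest of the paper, $\Om\subset X$ is a nonempty open set and}
\begin{equation} \label{eq-ass}
   X \text{ \emph{is $p$-hyperbolic}} \quad\text{\emph{or}}\quad
   \Cp(X\setm\Om)>0.
\end{equation}

For $f\in\Dp(X)$, let
\[
   \A(f)=\{v\in\Dp(X): v=f \text{ q.e.\ outside some compact subset of }\Om\}.
\]
A sequence $v_j\in\A(f)$ is \emph{minimizing} if $\|g_{v_j}\|_p$ tends to
$\inf_{v\in\A(f)}\|g_v\|_p$.
The infimum need not be attained.

Assumption \eqref{eq-ass} enters the proof only through the following
inequality of Friedrichs--Maz'ya type.

\begin{lem} \label{lem-Fried}
For every ball $B\subset X$ there is a constant $C_B$ such that
\[
   \|\phi\|_{L^p(B)}\le C_B\|g_\phi\|_p \quad\text{for all }\phi\in\A(0).
\]
\end{lem}

\begin{proof}
By \eqref{eq-ass}, we can enlarge $B$ so that $\Cp(B\setm\Om)+\cp(B)>0$.
Fix a Lipschitz function $\zeta$ with $\chi_B\le\zeta\le\chi_{2B}$, and let
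$m=\phi_{2B}$ and $\xi=\zeta(m-\phi)$.
By (N2),
\[
   \|\phi-m\|_{L^p(2B)}+\|\xi\|_{\Np(X)}\lesssim\|g_\phi\|_p.
\]
Up to sets of capacity zero, $\xi=m$ on $B\setm\Om$, while $\xi+\phi$ equals $m$
on $B$ and has compact support.
Hence $|m|^p(\Cp(B\setm\Om)+\cp(B))\lesssim\|g_\phi\|_p^p$, and the lemma
follows.
\end{proof}

The next lemma says that two minimizing sequences cannot stay on opposite sides
of any level.

\begin{lem} \label{lem-gap}
Let $v_j$ and $w_j$ be minimizing sequences in $\A(f)$, and let $c\in\R$.
Then
\[
   \phi_j:=\min\{(v_j-c)_+,(c-w_j)_+\}\to0
   \quad\text{in $L^p(B)$ for every ball } B.
\]
\end{lem}

\begin{proof}
Let $I=\inf_{v\in\A(f)}\|g_v\|_p$.
As $\frac12(v_j+w_j)\in\A(f)$, we have $\|g_{v_j}+g_{w_j}\|_p\ge2I$.
Uniform convexity of $L^p(X)$ gives $\|g_{v_j}-g_{w_j}\|_p\to0$.
Therefore $g_j:=\max\{g_{v_j},g_{w_j}\}$ satisfies $\|g_j\|_p\to I$.

Let $A_j=\{w_j<c<v_j\}$.
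The function $\min\{v_j,\max\{w_j,c\}\}$ belongs to $\A(f)$.
It equals $c$ on $A_j$, and $v_j$ or $w_j$ at every other point.
Thus $\int_{X\setm A_j}g_j^p\,d\mu\ge I^p$.
On the other hand, $\phi_j$ vanishes outside $A_j$, and equals $v_j-c$ or
$c-w_j$ at each point of $A_j$.
So $\phi_j\in\A(0)$ and
\[
   \|g_{\phi_j}\|_p^p\le\int_{A_j}g_j^p\,d\mu\le\|g_j\|_p^p-I^p\to0.
\]
Lemma~\ref{lem-Fried} concludes the proof.
\end{proof}

We now pass from a function in $\Dp(X)$ to a member of its upper class in two
steps.
The first step secures the boundary values, and the second gives
superharmonicity.

\begin{lem} \label{lem-major}
Let $f\in\Dp(X)$, let $B$ be a ball and let $\eps>0$.
Then there is $F\in\Dp(X)$, bounded from below, such that $F\ge f$,
\begin{equation} \label{eq-close}
   \|F-f\|_{L^p(B)}+\|g_{F-f}\|_p<\eps
\end{equation}
and $\liminf_{y\to x}F(y)\ge f(x)$ for every $x\in X$.
If $X$ is $p$-parabolic, we can also require that
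$\lim_{y\to\infty}F(y)=\infty$.
\end{lem}

\begin{proof}
By (N3), there are open sets $G_i$ and functions $\psi_i\in\Np(X)$,
$i=1,2,\dots$, such that $f|_{X\setm G_i}$ is continuous,
$\psi_i\ge i\chi_{G_i}$ and $\|\psi_i\|_{\Np(X)}\le2^{-i}$.
Then $\psi=\sum_i\psi_i\in\Np(X)$.

If $X$ is $p$-hyperbolic, let $\rho=0$.
Otherwise choose compactly supported $\eta_i\in\Np(X)$ with
$\chi_{B(a,i)}\le\eta_i\le1$ and $\|g_{\eta_i}\|_p\le2^{-i}$, and let
$\rho=\sum_i(1-\eta_i)$.
This sum is locally finite, $\rho\in\Dp(X)$ and $\rho(y)\to\infty$ as
$y\to\infty$.

Now let
\[
   F=\max\{f,-k\}+\delta(\psi+\rho).
\]
By dominated convergence, \eqref{eq-close} holds when $k$ is large and
$\delta>0$ is small.
It remains to check the lower limit at $x\in X$.
Given a real $t<f(x)$, choose $i$ with $\delta i-k\ge t$, so that $F\ge t$ on
$G_i$.
If $x\in G_i$, this is a neighbourhood of $x$.
If $x\notin G_i$, then also $F\ge f>t$ at all points of $X\setm G_i$ near $x$.
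In both cases $F\ge t$ near $x$.
\end{proof}

\begin{lem} \label{lem-sweep}
Let $F\in\Dp(X)$.
Then there are a superharmonic function $u$ in $\Om$ and functions
$F_k\in\A(F)$ such that $u\ge F$ a.e.\ in $\Om$,
$\|g_{F_k}\|_p\le\|g_F\|_p$, and $F_k\to u$ in $L^p(B)$ for every ball
$B\subset\Om$.
\end{lem}

\begin{proof}
Exhaust $\Om$ by nonempty open sets
$\Om_1\subset\Om_2\subset\dots\Subset\Om$.
Let $F_0=F$, and obtain $F_k$ by applying (S1) to $F_{k-1}$ in $\Om_k$.
Then $F_k\in\A(F)$ and $\|g_{F_k}\|_p\le\|g_F\|_p$.
Moreover, $F_{k+1}\ge F_k$ a.e., and hence everywhere in $\Om_k$ by
\eqref{eq-lsc}.
So $u=\lim_kF_k$ exists everywhere in $\Om$, and $u\ge F$ a.e.

By Lemma~\ref{lem-Fried}, $\|F_k-F\|_{L^p(B)}\le2C_B\|g_F\|_p$.
Monotone convergence shows that $u\in L^p(B)$ and $F_k\to u$ in $L^p(B)$ for
every ball $B\subset\Om$.
By (S2), $u$ is superharmonic in every $\Om_k$, and therefore in $\Om$.
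\end{proof}

\begin{prop} \label{prop-upper}
Let $f\in\Dp(X)$ and $f(\infty)\in\eR$.
If $X$ is $p$-hyperbolic, assume that
$f(\infty)\le\liminf_{\Om\ni y\to\infty}f(y)$.
Then for every ball $B\subset\Om$ there are $u_j\in\UU_f$ and a minimizing
sequence $v_j$ in $\A(f)$ such that $u_j-v_j\to0$ in $L^p(B)$.
\end{prop}

\begin{proof}
Take a minimizing sequence $f_j$ in $\A(f)$.
By (N1), we may assume that $f_j=f$ everywhere outside a compact subset of
$\Om$, depending on $j$.
Fix $j$.
Let $F$ be given by Lemma~\ref{lem-major} for $f_j$ and $\eps=1/j$, and let $u$
and $F_k$ be given by Lemma~\ref{lem-sweep} for this $F$.

By \eqref{eq-lsc}, a constant lower bound for $F$ on an open subset of $\Om$ is
also a lower bound for $u$ there.
Hence $u$ is bounded from below and
\[
   \liminf_{\Om\ni y\to x}u(y)\ge\liminf_{\Om\ni y\to x}F(y)\ge f(x),
   \quad x\in\bdhat\Om.
\]
For finite $x$, the last inequality holds because $f_j(x)=f(x)$.
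For $x=\infty$, it holds because $F\ge f$ near $\infty$ in the $p$-hyperbolic
case, and $F\to\infty$ in the $p$-parabolic case.
Thus $u_j:=u\in\UU_f$.

Choose $k$ with $\|F_k-u\|_{L^p(B)}<1/j$, and let $v_j=F_k-(F-f_j)\in\A(f)$.
Then $\|u_j-v_j\|_{L^p(B)}<2/j$ and
\[
   \|g_{v_j}\|_p\le\|g_F\|_p+\frac1j\le\|g_{f_j}\|_p+\frac2j.
   \qedhere
\]
\end{proof}

\section{Resolutivity and invariance}
\label{sect-res}

\begin{thm} \label{thm-main}
Assume \eqref{eq-ass}, and let $f$ satisfy one of the following conditions.
\begin{itemize}
\item[\rm(a)] $f\in C(\bdhat\Om)$.
\item[\rm(b)] $f\in\Dp(X)$ and $f(\infty)\in\eR$, where
$f(\infty)=\lim_{\Om\ni y\to\infty}f(y)$ if $X$ is $p$-hyperbolic.
\end{itemize}
Let $h:\bdhat\Om\to\eR$ vanish q.e.\ on $\bdy\Om$, and also at $\infty$ if $X$
is $p$-hyperbolic.
Then $f$ and $f+h$ are resolutive and
\[
   P(f+h)=Pf.
\]
If $X$ is $p$-parabolic, then $\uP f$ and $\lP f$ are unchanged when
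\eqref{eq-Perron} is required only at the finite boundary points.
\end{thm}

Where $f+h$ has the form $\infty-\infty$, it may be given any value.

In \cite{BBL}, $\mu$ is Ahlfors $Q$-regular and supports a $q$-Poincar\'e
inequality with $q=p$ if $p\le Q$, and $q=pQ/(2p-Q)\le p$ if $p\ge Q$.
By H\"older's inequality it then supports a $p$-Poincar\'e inequality.
By Lemma~\ref{lem-Ahlfors}, the $p$-hyperbolic and $p$-parabolic cases are
$p<Q$ and $p\ge Q$, and \eqref{eq-ass} is the condition on $\Om$ imposed in
\cite{BBL}.
Thus cases (a) and (b) contain Theorems~6.5 and~6.7 of \cite{BBL},
respectively.

\begin{proof}
Let $E$ consist of the points in $\bdy\Om$ where $h\ne0$, together with $\infty$
if $X$ is $p$-parabolic.
Let $f^\pm=\pm\infty$ on $E$ and $f^\pm=f$ elsewhere.
We shall show that
\begin{equation} \label{eq-key}
   \uP f^+\le\lP f^- \quad\text{in }\Om.
\end{equation}

Assume first (b).
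By (N1), $f^\pm\in\Dp(X)$ and $\A(f^\pm)=\A(f)$.
Fix a ball $B\subset\Om$ and apply Proposition~\ref{prop-upper} to $f^+$ and to
$-f^-$.
This gives $u_j\in\UU_{f^+}$, $u_j'\in\UU_{-f^-}$ and two minimizing sequences
$v_j$ and $w_j$ in $\A(f)$, such that $u_j-v_j\to0$ and $u_j'+w_j\to0$ in
$L^p(B)$.
For every $c\in\R$,
\[
   \min\{(\uP f^+-c)_+,(c-\lP f^-)_+\}\le\min\{(u_j-c)_+,(c+u_j')_+\},
\]
and the right-hand side tends to $0$ in $L^p(B)$ by Lemma~\ref{lem-gap}.
Hence the set $B\cap\{\lP f^-<c<\uP f^+\}$ has measure zero.
It is open by (S4), and therefore empty.
Since $B$ and $c$ were arbitrary, \eqref{eq-key} follows.

Next assume (a).
By the Stone--Weierstrass theorem, for each $\eps>0$ there is a Lipschitz
function $\ell$ on $X$, constant outside a compact set, such that
$|f-\ell|\le\eps$ on $\bdhat\Om$.
As $\ell$ satisfies (b),
\[
   \uP f^+\le\uP\ell^++\eps\le\lP\ell^-+\eps\le\lP f^-+2\eps,
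\]
which gives \eqref{eq-key} also in this case.

Now let $\tilde f$ be any function that equals $f$ on $\bdhat\Om\setm E$.
Then $f^-\le\tilde f\le f^+$, so by \eqref{eq-key} and (S3),
\[
   \uP\tilde f\le\uP f^+\le\lP f^-\le\lP\tilde f\le\uP\tilde f.
\]
All these functions thus coincide, and do not depend on $\tilde f$.
They are bounded in case (a).
In case (b) they lie between $-u_1'$ and $u_1$, so they are finite a.e., and
hence everywhere by (S4).
Taking $\tilde f=f$ and $\tilde f=f+h$ proves the first assertion.

Finally, omitting \eqref{eq-Perron} at $\infty$ amounts to replacing $f(\infty)$
by $-\infty$ in $\uP f$, and by $\infty$ in $\lP f$.
Both are admissible choices of $\tilde f$ when $X$ is $p$-parabolic.
\end{proof}

\section{Uniqueness and boundary regularity}
\label{sect-reg}

The two consequences below contain Theorems~6.6 and~6.9 and Proposition~6.8 of
\cite{BBL}.

\begin{cor} \label{cor-uniq}
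Assume \eqref{eq-ass} and let $f$ be as in Theorem~\ref{thm-main}.
Let $u$ be a bounded $p$-harmonic function in $\Om$ such that
\begin{equation} \label{eq-lim}
   \lim_{\Om\ni y\to x}u(y)=f(x)
\end{equation}
for q.e.\ $x\in\bdy\Om$, and for $x=\infty$ if $X$ is $p$-hyperbolic.
Then $u=Pf$.
\end{cor}

\begin{proof}
Let $f^\pm=\pm\infty$ where \eqref{eq-lim} fails, and $f^\pm=f$ elsewhere.
Then $u\in\UU_{f^-}$ and $-u\in\UU_{-f^+}$.
Theorem~\ref{thm-main} gives $Pf=\uP f^-\le u\le\lP f^+=Pf$.
\end{proof}

A point $x\in\bdhat\Om$ is \emph{regular} if \eqref{eq-lim} holds with $u=Pf$
for every $f\in C(\bdhat\Om)$.
We shall use two further facts.
The first is the Kellogg property for bounded sets: q.e.\ boundary point of a
bounded open set is regular, see \cite[Theorem~3.9]{BBS} and \cite{BBS2}.
The second is Harnack's inequality: there are $C,\sigma\ge1$ such that
$\sup_BU\le C\inf_BU$ whenever $U\ge0$ is $p$-harmonic in $\sigma B$, see
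Kinnunen--Shanmugalingam~\cite{KiSh}.

\begin{thm} \label{thm-Kellogg}
Assume \eqref{eq-ass}, and that $\mu$ is Ahlfors $Q$-regular and $\Om$ is
unbounded.
Then q.e.\ $x\in\bdy\Om$ is regular, and $\infty$ is regular if $p<Q$.
Consequently, for $f\in C(\bdhat\Om)$, the function $Pf$ is the unique bounded
$p$-harmonic function satisfying the boundary conditions in
Corollary~\ref{cor-uniq}.
\end{thm}

Ahlfors regularity is used only at $\infty$.
For the corresponding regularity results with doubling measures, see
\cite[Theorem~5.2 and Lemma~11.1]{BBglobal}.

\begin{proof}
Since $P(-f)=-Pf$ by Theorem~\ref{thm-main}, a point $x$ is regular as soon as
$\liminf_{y\to x}Pf(y)\ge f(x)$ for all $f\in C(\bdhat\Om)$.

For q.e.\ $x\in\bdy\Om$ there is an integer $k>d(x,a)$ such that $x$ is regular
for $G=\Om\cap B(a,k)$.
Fix such $x$ and $k$.
We may assume that $f$ is nonnegative and extended continuously to $X$.
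Take a continuous $\zeta$ with $0\le\zeta\le\chi_{B(a,k)}$ and $\zeta(x)=1$.
Every $u\in\UU_f$ is nonnegative by (S3), so its restriction to $G$ belongs to
$\UU_{\zeta f}(G)$.
Thus $Pf\ge P_G(\zeta f)$ in $G$, and the right-hand side tends to $f(x)$
at~$x$.

Now let $p<Q$.
We may assume that $f(\infty)=0$ and $f\ge-1$.
Given $\eps>0$, choose $K=\{y:d(y,a)\le R\}$ so that $f\ge-\eps$ on
$\bdhat\Om\setm K$.
Let $G=X\setm K$ and $U=\uP_G\chi_K$, which is $p$-harmonic with $0\le U\le1$.
If $u\in\UU_f$ and $w\in\UU_{\chi_K}(G)$, then $u\ge-1$ and $w\ge0$, and (S3)
shows that $u+\eps+w\ge0$ in $\Om\cap G$.
Hence $Pf\ge-\eps-U$ there, and it suffices to show that $U(y)\to0$ as
$y\to\infty$.

Since $X$ is $p$-hyperbolic, Lemma~\ref{lem-sweep} applies with $X$ in place of
$\Om$.
We use it for a compactly supported Lipschitz function $F\ge\chi_{B(a,R+1)}$,
and call the resulting superharmonic function $V$.
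Its restriction to $G$ belongs to $\UU_{\chi_K}(G)$, so $U\le V$.
Applying \eqref{eq-decay} to the functions $F_k$ and letting $k\to\infty$ gives
$V_{B(a,r)}\lesssim r^{1-Q/p}$.
For $r=d(y,a)>2R$ and $B=B(y,r/(2\sigma))$, Harnack's inequality now yields
\[
   U(y)\lesssim\inf_BU\le V_B\lesssim V_{B(a,2r)}\lesssim r^{1-Q/p},
\]
which tends to $0$ as $y\to\infty$.

The last assertion follows from Corollary~\ref{cor-uniq} and
Lemma~\ref{lem-Ahlfors}.
\end{proof}

\end{document}
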